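\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\K}{{\cal K}}
\newcommand{\E}{{\cal E}}
\newcommand{\B}{{\cal O}}
\newcommand{\CC}{{\cal C}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\diag}{{\rm diag}}
\newcommand{\head}[1]{\par\smallskip\noindent{\bf #1.}\ }
\newcommand{\done}{\hfill$\Box$\par\smallskip}

\title{The Holomorphic Symmetries and\\ B\"acklund Transformations of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Schiff realized the known symmetries of the KdV hierarchy as field independent
operations on a loop group, and asked whether the space $H\backslash G/G^+$ of
Segal-Wilson solutions has others. It is proved here that every holomorphic
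correspondence of this space whose two projections are proper submersions with
connected fibres is, uniquely, a product of Wahlquist-Estabrook B\"acklund
transformations and one classical symmetry (a combination of translation,
scaling and Galilean transformation). Every holomorphic vector field generates
classical symmetries. Neither locality, nor field independence, nor
compatibility with the KdV flows is assumed.
\end{abstract}

\section{Prelude: Is the List of Symmetries Complete?}\label{prelude}

This section recalls the symmetries of the KdV hierarchy, together with what
is known about the possibility of further ones.

\subsection{Classical Symmetries}

The translations in all the times of the hierarchy, the scalings and the
Galilean transformations generate a group, whose elements I will call
{\em classical symmetries}. Their generators are denoted $l_n$, $m_0$ and
$m_{-1}$ respectively. They exhaust the {\em local} infinitesimal symmetries of
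the KdV equation, that is, those depending only on $x$, $t$ and finitely many
derivatives of the solution \cite{MS}.

\subsection{B\"acklund Transformations}

The B\"acklund transformation (BT) $\B_\theta$ of Wahlquist and Estabrook
\cite{WE}, where $\theta\in\C$, takes one solution to a projective line of
solutions. Galas \cite{Galas} found a BT that produces a two dimensional
family. Terng and Uhlenbeck \cite{TU} derived the BTs of many hierarchies,
including KdV, from dressing by rational loops, and generators of rational loop
groups are given in \cite{Goe}. Igonin \cite{Igonin} described the differential
coverings of KdV in terms of a Lie algebra. In all of this work a BT is given
from the outset by a loop or by a system of differential equations.

\subsection{Nonlocal Symmetries}

The generators $m_{-1}$ and $m_0$ belong to a sequence $m_n$, $n\in{\bf Z}$,
whose other members are nonlocal. There are many further nonlocal symmetries,
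which Rasin and Schiff \cite{RS} organize using four generating symmetries.
Their formulae involve integration constants or eigenfunctions that the
solution does not determine. This leaves open whether some nonlocal expression,
perhaps an infinite combination of the known ones or one of a different kind,
depends on the solution alone.

\subsection{The Loop Group Picture}

Schiff \cite{Schiff} formulated the construction of Segal and Wilson \cite{SW}
as a map from a double coset space $H\backslash G/G^+$ of the $SL(2,\C)$ loop
group to solutions. He showed that the classical symmetries, the $m_n$ and the
two BTs above all come from field independent operations on $G$. (A formal
version of the double coset space was later studied by Ben-Zvi and Frenkel
\cite{BF}.) In Sec.~5.1 of \cite{Schiff} he leaves open whether other
symmetries act on this space, and asks for a basis of its vector fields. In
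Sec.~5.5 he asks which BTs come from rational loops, and notes that BTs can
have other sources too.

\section{Aims and Methods}\label{aims}

The aim of this paper is to prove the converse of Schiff's result. The space
$X$ used here is the union of all rescalings of his double coset space. The
enlargement is needed because, for loops on one fixed circle, scalings,
Galilean transformations and the $\B_\theta$ act only for restricted values of
their parameters. On $X$ they act without restriction. The results are as
follows.
\begin{itemize}
\item A compact connected holomorphic family of solutions either lies in the
image of one solution under finitely many $\B_\theta$, or consists of
finite-gap solutions with a common spectral curve (Theorem 1).
\item The holomorphic vector fields on $X$ are the combinations of the $l_n$,
$m_{-1}$ and $m_0$ (Theorem 2).
\item If $X\leftarrow Z\rightarrow X$ are proper holomorphic submersions with
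connected fibres, the resulting multivalued map is
$\B_{\theta_1}\cdots\B_{\theta_N}\sigma$, with $\sigma$ classical. In
particular every holomorphic automorphism of $X$ is classical (Theorem 3).
\end{itemize}
The hypotheses mention only the complex structure of $X$. Thus the complex
structure alone determines the symmetry group and the BTs, and field
independence is a conclusion. I know of no earlier classification of the
symmetries of KdV that does not prescribe their form.

The method rests on the fact that the families $\B_\theta x$ are the rational
curves of least degree. A symmetry must essentially permute them, and its
effect on the curves through a point defines a loop. This loop depends
holomorphically on the point, so a Liouville theorem makes it constant.

The curves in question are the analogues of the Hecke curves of Narasimhan and
Ramanan \cite{NR} in moduli spaces of bundles on a compact Riemann surface,
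whose minimality is studied in \cite{Sun}. The idea of determining
automorphisms from Hecke curves is taken from Hwang and Ramanan \cite{HR}. Lines
are used in a similar way for the Sato Grassmannian in \cite{Plaza}, and the
link between BTs and Hecke modifications appears in \cite{LOZ}. For $G/G^+$,
without the quotient by $H$, compact families are known to consist of rational
loops up to a constant factor \cite{Atiyah,PS,Valli}; Lemma 4 below is a
version of this with parameters. What has to be added here is the treatment of
the quotient by $H$, which is where finite-gap solutions enter, and of
multivalued maps.

Section \ref{space} describes $X$, and Section \ref{compact} treats compact
families. Section \ref{class} contains the classification of symmetries, and
Section \ref{open} lists some open problems. An interpolation argument is left
to an appendix. All manifolds in the paper are finite dimensional.

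\section{The Space of Solutions and its Holomorphic Families}\label{space}

\subsection{The Double Coset Space}

Let $\K$ be the ring of germs at infinity of functions holomorphic on some
annulus $R<|\lambda|<\infty$, and let $\E\subset\K$ be the entire functions.
Put $G=SL(2,\K)$ and $G^+=SL(2,\E)$, with Lie algebras $\g$ and $\g^+$. Let
$G^-$ consist of the loops that are holomorphic at infinity and equal $I$
there. Fix an integer $\nu\ge1$ and define
\begin{equation}
\Lambda=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix},\qquad
\h=\{f\Lambda:\ f\in\K,\ f=O(\lambda^{-\nu})\},\qquad H=\exp\h .
\end{equation}
The exponential is a bijection from $\h$ to $H$, and $H$ consists of the
$a+b\Lambda\in G$ with $a=1+O(\lambda^{-1})$ and $b=O(\lambda^{-\nu})$. Set
\begin{equation}
\Gr=G/G^+,\qquad X=H\backslash G/G^+ ,
\end{equation}
and write $[g]$ or $[W]$ for the image in $X$ of $W=gG^+$.

The solution attached to $g$ comes from the factorization
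$\exp(\sum t_n\lambda^n\Lambda)g=g_-g_+$, $g_\pm\in G^\pm$. If
$(g_-)_{12}=-j/\lambda+O(\lambda^{-2})$, then $j$ solves the potential KdV
hierarchy and $u=j_{t_0}$ solves KdV \cite{Schiff}. Schiff's choice is $\nu=2$.
In that case $j$ determines $[g]$: it determines $g_-^{-1}\Lambda g_-$
(\cite{Schiff}, Secs.~3 and 4), and an element of $G^-$ commuting with
$\Lambda$ lies in $H$. Taking $\nu=1$ forgets the additive constant in $j$, and
taking $\nu>2$ retains further integration constants. Everything below holds
for every $\nu$.

It is convenient to define $[g]$ for $g\in GL(2,\K)$ also. If $e\in\{0,1\}$ is
the parity of the winding number of $\det g$, there is a scalar $c\in\K$,
unique up to sign, with $c\Lambda^eg\in G$. Put $[g]=[c\Lambda^eg]$. This is
unchanged when $g$ is multiplied by an invertible scalar, by $\Lambda$ or $H$
on the left, or by $GL(2,\E)$ on the right.

\head{Definition} A map $s\mapsto g(s)$ from a complex manifold $S$ to $G$ or
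$\g$ is a {\em holomorphic family} if, locally on $S$, it is holomorphic on
$S\times\{R<|\lambda|<\infty\}$ for some $R$. A map to $\Gr$ or $X$ is a
holomorphic family if it lifts locally to one in $G$. A map defined on $G$,
$\Gr$ or $X$ is {\em holomorphic} if its composite with every holomorphic
family is holomorphic.

\smallskip
Laurent coefficients are holomorphic along families. So membership of $G^+$ or
of $H$ passes to limits in a family, and a family in $G^+$ is holomorphic on
$S\times\C$. Two published facts will be used.
\begin{itemize}
\item[(F1)] Every $g\in G$ equals $g_-\diag(\lambda^m,\lambda^{-m})g_+$ with
$g_-\in G$ holomorphic at infinity and $g_+\in G^+$. If a member of a
holomorphic family lies in $G^-G^+$, so do the nearby members, and the factors
are holomorphic families (\cite{PS}, Sec.~8.1).
\item[(F2)] For $g\in G$, the loop $\exp(t\Lambda)g$ lies in $G^-G^+$ for all
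$t\in\C$ outside a discrete set (\cite{SW}, Sec.~8).
\end{itemize}
For $W=gG^+$ put $\g_W=g\g^+g^{-1}$.

\head{Lemma 1} {\em (a) Let $g(s),g'(s)$ be holomorphic families in $G$. The
set of $s$ with $[g(s)]=[g'(s)]$ is closed. If it is all of $S$, then $g'=hgk$
for unique $h(s)\in H$ and $k(s)\in G^+$, and these are holomorphic families.

(b) The sum $\h+\g_W$ is direct. If $W(s)$ and $\xi(s)\in\h+\g_{W(s)}$ are
holomorphic families, so are the two components of $\xi(s)$.}

\head{Proof} The statements are local, and $\exp(t\Lambda)$ commutes with $H$.
By (F1) and (F2) we may therefore assume $g,g'\in G^-$. Let $w=ge_2$ be the
second column of $g$, and let $\Phi=g^{-1}\Lambda g$. Then
\begin{equation}\label{phi}
\Phi_{12}=\det(\Lambda w,w)=w_2^2-\lambda w_1^2=1+O(\lambda^{-1}).
\end{equation}
If $g'=hgk$, then $k$ is entire and holomorphic at infinity. It is thus the
constant $h(\infty)^{-1}$, which fixes $e_2$. Hence $h=a+b\Lambda$ satisfies
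$g'e_2=aw+b\Lambda w$. By (\ref{phi}) this equation defines holomorphic
families $a,b$ for all $s$. The equality $[g]=[g']$ holds exactly when the
resulting $h$ is in $H$ and $g^{-1}h^{-1}g'\in G^+$, which proves (a). If
$\xi\in f\Lambda+\g_W$ with $f\Lambda\in\h$, then $f\Phi_{12}$ is the sum of
the negative powers of $\lambda$ in $(g^{-1}\xi g)_{12}$, which proves (b).
\done

\subsection{Commensurability and Hecke Curves}\label{hecke}

For a monic polynomial $P$, let $V_P$ be the set of modules $d\E^2$, where $d$
is an entire matrix with $\det d=P$. It lies in a Grassmannian of subspaces of
$(\C[\lambda]/P)^2$, and degrees will refer to the Pl\"ucker embedding.
Whenever a point $\theta\in\C$ is in play, write $\epsilon=\lambda-\theta$.
The Smith normal form and the Bruhat decomposition (\cite{PS}, Ch.~8) give the
following standard description.
\begin{itemize}
\item[(F3)] $V_P$ is a projective variety, the product of the $V_{\epsilon^m}$
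over the primary factors $\epsilon^m$ of $P$. It is the image of a tower
$\tilde V_P$ of $\PP^1$-bundles, which parametrizes composition series. The
group $SL(2,\C[\lambda])$ has finitely many orbits on $V_P$, with closures
$Q\cdot V_{P/Q^2}$, where $Q^2$ divides $P$. The variety $V_{\epsilon^m}$ has a
cell decomposition with one cell in each complex dimension $0,\dots,m$.
\end{itemize}

Call $W=gG^+$ and $W'=g'G^+$ {\em commensurable} if $Pg^{-1}g'$ is entire for
some monic polynomial $P$, and let $\delta(W,W')$ be the least such $P$. It is
symmetric in $W,W'$. A {\em class} will mean a commensurability class. The
{\em diameter} of a subset of a class is the least common multiple of the
$\delta(W,W')$ over its pairs of points, when this exists.

The class of $W=gG^+$ is the union of the {\em boxes}
$\{W':\delta(W,W')\mid P\}\cong V_{P^2}$. Each box is the image of a
holomorphic family over the compact connected manifold $\tilde V_{P^2}$. The
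class is also the restricted product of the spaces
$L_\theta=\bigcup_m\epsilon^{-m}V_{\epsilon^{2m}}$, $\theta\in\C$. Here the
{\em $\theta$-component} of $g'G^+$ is the lattice spanned by the columns of
$g^{-1}g'$ over the holomorphic germs at $\theta$. Two points have the same
$\theta$-component exactly when their $\delta$ does not vanish at $\theta$.

Let $b\in GL(2,\K)$ have determinant $\epsilon^{-1}$. The {\em Hecke curve} at
$\theta$ with centre $b$ is the family
\begin{equation}\label{curve}
b\,k\,\diag(1,\epsilon)\,G^+,\qquad k\in SL(2,\C),
\end{equation}
parametrized by the line $\C ke_1\in\PP^1$. Only the $\theta$-component varies
along it. The Hecke curves at $\theta$ through $gG^+$ have centres
$gk\,\diag(\epsilon^{-1},1)$. They are indexed by $\ell=\C ke_1$, and will be
denoted $C(g,\theta,\ell)$. If $g_1G^+\ne gG^+$ lies on $C(g,\theta,\ell)$,
then
\begin{equation}\label{residue}
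\ell\ \mbox{ is the column space of }\
(\epsilon\,g^{-1}g_1)|_{\lambda=\theta}.
\end{equation}
By the Smith normal form, any two points of $L_\theta$ are joined by a chain of
Hecke curves.

The Hecke curves are exactly the curves of degree one in $L_\theta$. Indeed, a
line in a Grassmannian is the pencil of subspaces between two subspaces
$A\subset B$ with $\dim B/A=2$. If all its members are modules, the nilpotent
operator $\epsilon$ preserves every line in $B/A$. So it vanishes on $B/A$, and
$A=\epsilon B$. It follows from (F3) that the second homology of a box is free,
with one generator for each root $\theta$ of $P$, represented by any Hecke
curve at $\theta$ in the box.

\head{Lemma 2} {\em (a) For any sequence $W_1,W_2,\ldots$ in $\Gr$ there is a
holomorphic family $g(s)$, $s\in\C$, with $g(i)G^+=W_i$ for all $i$.

(b) For any $g\in G$ and any class $\CC$ there is a holomorphic family $g(s)$,
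$s\in\C$, with $g(0)=g$ and $g(1/i)G^+\in\CC$ for $i=1,2,\ldots$.

(c) Every holomorphic function on $\Gr$ is constant.}

\head{Proof} Parts (a) and (b) are proved in the appendix. A holomorphic
function is constant on each box by compactness. Hence it is constant on a
class, and then everywhere by (b). \done

\subsection{Finite-Gap Solutions}

Call $gG^+$, and also $[g]$, {\em finite-gap} if $f\,g^{-1}\Lambda g$ is entire
for some nonzero $f\in\K$, and {\em infinite-gap} otherwise. This property
depends only on the class, and is unchanged by left multiplication by $H$ or
$\exp(t\Lambda)$. For $g\in G^-$ it says that $\Phi/\Phi_{12}$ is rational. So
$f$ can be chosen meromorphic at infinity, and the definition is the usual one:
the solution is stationary for a finite combination of the flows. In that case
$\lambda f^2=-\det(f\Phi)$ is a polynomial, and $y^2=\lambda f^2$ is a spectral
curve of the solution.

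\head{Lemma 3} {\em (a) An infinite-gap class maps injectively to $X$.

(b) Infinite-gap points exist. If a holomorphic family over a connected
manifold has one infinite-gap member, then its finite-gap members lie in a
countable union of proper analytic subsets.}

\head{Proof} Suppose $Pg^{-1}hg$ is entire, with $h=a+b\Lambda\in H$. Its
traceless part $Pb\,g^{-1}\Lambda g$ is entire too, so either $h=I$ or $gG^+$
is finite-gap. This proves (a).

For $g=\diag(e^{1/\lambda},e^{-1/\lambda})$ the ratio
$\Phi_{21}/\Phi_{12}=\lambda e^{4/\lambda}$ is not rational. Given a family,
let $S_m$ be the set of parameters at which some nonzero $f=O(\lambda^m)$
works. Locally we may assume $g\in G^-$. By (\ref{phi}) the condition is then
that $Q\Phi/\Phi_{12}$ has no negative powers of $\lambda$, for some nonzero
polynomial $Q$ of degree at most $m$. This is a linear system in $m+1$ unknowns
with holomorphic coefficients, so $S_m$ is analytic. \done

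\section{Compact Families of Solutions}\label{compact}

A {\em compact fibration} will mean a proper holomorphic submersion
$\pi:T\to S$ of connected complex manifolds, with nonempty connected fibres
$T_s$. I will use Grauert's theorem in the following form (\cite{BS}, Ch.~III).
The direct images of a vector bundle on $T$ are coherent. Locally on $S$ they
are the cohomology of a complex ${\cal F}^0\to{\cal F}^1\to\cdots$ of free
sheaves of finite rank, whose value at each $s$ computes the cohomology on
$T_s$.

\head{Lemma 4} {\em Let $T\to S$ be a compact fibration and $W:T\to\Gr$ a
holomorphic family. Then each $W(T_s)$ lies in a box. There is a monic
polynomial $P(s,\lambda)$, with coefficients holomorphic on $S$, such that the
diameter of $W(T_s)$ divides $P(s,\cdot)$ for all $s$, and equals it for $s$ in
a dense open set.}

\head{Proof} The last property makes $P$ unique, so we may take $S$ to be a
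small ball. Cover $T$ by finitely many open sets carrying representatives
$g_i$, all holomorphic for $|\lambda|>R$. The functions $g_i^{-1}g_j$ define a
rank two bundle on $T\times\C$, and the $g_i$ trivialize it over
$|\lambda|>R$. Its direct image on the Stein manifold $S\times\C$ is coherent,
and is free of rank two over $|\lambda|>R$.

By Cartan's Theorem A the direct image has two generically independent global
sections. They form a matrix $w(s,\lambda)$, with $\det w\not\equiv0$, such
that every $v_i=g_i^{-1}w$ is holomorphic for all $\lambda$. Therefore
$g_i(t)^{-1}g_j(t')=v_i(t)v_j(t')^{-1}$ is meromorphic in
$(t,t',\lambda)\in(T\times_ST)\times\C$.

Its polar divisor is independent of $i,j$ and lies in $|\lambda|\le R$. So it
is the divisor of a monic polynomial $P$ in $\lambda$, with coefficients
holomorphic on $T\times_ST$. These coefficients are constant on the compact
connected fibres over $S$. The matrix $Pg_i^{-1}g_j$ is holomorphic, which
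gives the divisibility. Its common zeros with $P$ have codimension at least
two, so they project to a proper analytic subset of $T\times_ST$. Outside that
subset, $\delta(W(t),W(t'))=P(s,\cdot)$. \done

A compact family in $X$ need not lift to $\Gr$. When it does, and it is
connected, Lemma 1 shows that two lifts differ by a constant element of $H$. In
particular they have the same diameter.

\head{Lemma 5} {\em Let $T\to S$ be a compact fibration and $x:T\to X$ a
holomorphic family.

(a) Suppose $S$ is a point. Then either $x$ lifts to $\Gr$, or there is one
nonzero $f$, meromorphic at infinity, such that $f\,g^{-1}\Lambda g$ is entire
for all $[g]\in x(T)$.

(b) If some $x(t)$ is infinite-gap, then $x$ lifts to $\Gr$ over a
neighbourhood of each point of $S$.}

\head{Proof} Over a small ball in $S$ choose finitely many local
representatives $g_i$. By Lemma 1,
\begin{equation}
g_i\,k_{ij}=\exp(\lambda^{-\nu}c_{ij}\Lambda)\,g_j ,
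\end{equation}
where $k_{ij}$ is a cocycle with values in $G^+$ and $c_{ij}$ is an additive
cocycle. After shrinking the cover, the $c_{ij}$ are holomorphic for
$1/\lambda$ in one disc $D$ about $0$. They define a section $c$ of the first
direct image of the structure sheaf under $T\times D\to S\times D$. If $c=0$,
then locally over the base $c_{ij}=c_i-c_j$, and the loops
$\exp(-\lambda^{-\nu}c_i\Lambda)g_i$ define a lift.

(a) Here $c$ is a holomorphic map from $D$ to the first cohomology of the
structure sheaf of $T$. Suppose $c\not\equiv0$, and let $E$ be the bundle on
$T\times\C$ defined by the $k_{ij}$. For large $\lambda=\omega^{-2}$, the $g_i$
identify the traceless endomorphisms of $E|_{T\times\{\lambda\}}$ with the sum
of three line bundles. One is trivial and spanned by $\Lambda$. The other two
are $J_\omega^{\pm1}$, where $J_\omega$ has transition functions
$\exp(2\omega^{2\nu-1}c_{ij})$.

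The $J_\omega$ form a holomorphic family with $J_0$ trivial. The bundle
$J_\omega$ is trivial only when $2\omega^{2\nu-1}c(\omega^2)$ comes from
$H^1(T,2\pi i{\bf Z})$, and so only for countably many $\omega$. Moreover, for
small $\omega$, if $J_\omega$ or its inverse has a nonzero section, then it is
trivial. Indeed, as $\omega\to0$, sections of supremum norm one have a
subsequence converging to a nonzero constant, by Montel's theorem, so they
eventually have no zeros.

Hence, for large $\lambda$, the sections of the direct image of
${\rm End}_0E$ on $\C$ are the multiples $f(\lambda)g_i^{-1}\Lambda g_i$. This
direct image is coherent, torsion free and of rank one, so it is a trivial line
bundle. A generator gives an $f\in\K$, without zeros near infinity, for which
all the $fg_i^{-1}\Lambda g_i$ are entire. Multiplying by a suitable entire
function without zeros makes $f$ meromorphic at infinity.

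(b) Take Grauert's complex for the structure sheaf, over $S\times D$. The
holomorphic functions on each fibre are the constants, so
${\cal F}^0\to{\cal F}^1$ has constant rank. Thus $c$ is a section of a locally
free sheaf, the cokernel of this map, and its value at a point is the class of
the cocycle on the fibre. By Lemma 3, the fibre $T_s$ contains an infinite-gap
member for a dense set of $s$. For these $s$ the proof of (a) gives
$c(s,\cdot)=0$. Hence $c=0$. \done

The Wahlquist-Estabrook BT, as computed in Sec.~5.3 of \cite{Schiff}, is
\begin{equation}
\B_\theta[g]=\{[\,gk\,\diag(1,\lambda-\theta)\,]:\ k\in SL(2,\C)\}.
\end{equation}
So the Hecke curve with centre $b$ maps onto $\B_\theta[b]$. For
$P=\prod_{i=1}^N(\lambda-\theta_i)$, taking composition series gives
\begin{equation}\label{OP}
\B_P[g]:=\{[gd]:\ d\E^2\in V_P\}=\B_{\theta_1}\cdots\B_{\theta_N}[g].
\end{equation}

\head{Theorem 1} {\em Let $x:Y\to X$ be a holomorphic family over a compact
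connected manifold, and let $y_0\in Y$. Then either $x(Y)\subset\B_Px(y_0)$ for
some monic polynomial $P$, or all members of the family are finite-gap with a
common spectral curve.}

\head{Proof} By Lemma 5(a), either the second alternative holds or the family
lifts. A lift lies in a box centred at the lift of $x(y_0)$, by Lemma 4. Such a
box maps onto $\B_{Q^2}x(y_0)$ for some $Q$. \done

For $\nu=1$, the translates of a cnoidal wave, parametrized by an elliptic
curve, illustrate the second alternative.

\section{The Symmetries of the Space of Solutions}\label{class}

The infinitesimal case is treated first, since it shows the method in its
simplest form.

\subsection{Infinitesimal Symmetries}

An infinitesimal transformation of a loop $g$ has the form $\xi g$ with
$\xi\in\g$, where $\xi$ may depend on $g$. This leads to the following notion.

\head{Definition} A {\em holomorphic vector field} on $X$ assigns to each
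$W\in\Gr$ an element $v(W)\in\g/(\h+\g_W)$, with $v(hW)=hv(W)h^{-1}$ for
$h\in H$. Along every holomorphic family it is required to have, locally, a
holomorphic representative in $\g$.

\smallskip
With $\sigma_3=\diag(1,-1)$, the operators on loops considered in \cite{Schiff}
are $l_n=\lambda^n\Lambda$ and
$m_n=\lambda^{n+1}\partial_\lambda+\frac14\lambda^n\sigma_3$.

\head{Theorem 2} {\em The holomorphic vector fields on $X$ are exactly those
induced by the operators $f\Lambda+\alpha m_{-1}+\beta m_0$, with $f\in\K$ and
$\alpha,\beta\in\C$.}

\head{Proof} These operators generate the transformations (\ref{classical})
below, so they define vector fields. Let $v$ be an arbitrary one. For
$\varphi\in\E$ put $D_\varphi(gG^+)=\varphi(\partial_\lambda g)g^{-1}$, which
is well defined modulo $\g_W$.

First restrict $v$ to a Hecke curve (\ref{curve}). By Lemma 1(b), the
$\h$-components of the differences of local representatives form a cocycle.
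This cocycle splits, holomorphically in $1/\lambda$ and in any parameters,
because the structure sheaf of the product of $\PP^1$ and a polydisc has no
first cohomology. So $v$ lifts to a section of $\g/\g_W$ along the curve,
uniquely up to a constant in $\h$.

At the point $\ell=\C ke_1$ of the curve,
\begin{equation}\label{stab}
b^{-1}\g_Wb=\epsilon^{-1}\nn_\ell+\bb_\ell+\epsilon\g^+ ,
\end{equation}
where $\bb_\ell\subset\slt$ is the stabilizer of $\ell$ and $\nn_\ell$ is its
nilradical. Conjugate the section by $b^{-1}$ and expand it in powers of
$\epsilon$. The coefficients of $\epsilon^{-2},\epsilon^{-3},\ldots$ are
holomorphic functions of $\ell$, hence constant. Every section of
$\slt/\bb_\ell=T\PP^1$ comes from a unique element of $\slt$. So the
coefficient of $\epsilon^0$ is represented by a constant. That of
$\epsilon^{-1}$ is a constant plus a section of the trivial line bundle
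$\bb_\ell/\nn_\ell$, say $\kappa\,k\,\diag(-\frac12,\frac12)k^{-1}$ with
$\kappa\in\C$.

Thus the section is represented by a constant element of $\g$ if and only if
$\kappa=0$, and this constant is then unique modulo $\epsilon b\g^+b^{-1}$.
Along the curve,
\[
b^{-1}D_\varphi b=\varphi\Bigl(b^{-1}\partial_\lambda b+\frac1{2\epsilon}\Bigr)
+\frac{\varphi}{\epsilon}\,k\,\diag(-\tfrac12,\tfrac12)k^{-1},
\]
so $D_\varphi$ has $\kappa=\varphi(\theta)$. In particular $\kappa$ is the
linear functional that vanishes on constants and equals $1$ on $D_1$. It
therefore depends only on $v$ and the curve.

Every centre has the form $b=\diag(1,\epsilon^{-1})g$ with $g\in G$, and
$\kappa$ is then a holomorphic function of $(\theta,gG^+)$. By Lemma 2(c) it is
an entire function $\varphi(\theta)$ of $\theta$ alone. Hence
$v_1=v-D_\varphi$ is represented by a constant on every Hecke curve.

Next we show that one constant serves everywhere. Fix $W=gG^+$ and a
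representative $\xi$ of $v_1(W)$. On $C=C(g,\theta,\ell)$ choose a constant
representative $\xi_C$ with $\xi_C-\xi\in\g_W$. It is unique modulo
$g(\nn_\ell+\epsilon\bb_\ell+\epsilon^2\g^+)g^{-1}$. Therefore
\[
\ell\ \mapsto\ \bigl(g^{-1}(\xi_C-\xi)g\bigr)|_{\lambda=\theta}\bmod\bb_\ell
\]
is a holomorphic section of $\slt/\bb_\ell$. It comes from a unique
$\eta(\theta)\in\slt$, and $\eta$ is entire in $\theta$.

The element $\xi+g\eta g^{-1}$ again represents $v_1(W)$. It is independent of
the choice of $g$. Adding $g\zeta g^{-1}\in\g_W$ to $\xi$ replaces $\eta$ by
$\eta-\zeta$, and adding an element of $\h$ leaves $\eta$ unchanged. So its
class in $\g/\h$ is canonical, and is holomorphic in $W$. By Lemma 2(c),
applied to Laurent coefficients, this class is a constant $\xi_0$. Thus
$v=\xi_0+D_\varphi$, which is field independent. The same construction, applied
to the zero field, shows that a constant lying in $\h+\g_W$ for all $W$ lies in
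$\h$.

Finally impose equivariance. By the last remark it says that
$\xi_0-h\xi_0h^{-1}+\varphi(\partial_\lambda h)h^{-1}\in\h$ for all $h\in H$.
Put $\xi_0=\xi_1+\varphi\sigma_3/(4\lambda)$ and
$h=\exp(t\lambda^{-\nu}\Lambda)$, and differentiate at $t=0$. Since
$\partial_\lambda\Lambda+[\sigma_3,\Lambda]/(4\lambda)=\Lambda/(2\lambda)$,
this gives
\[
\lambda^{-\nu}[\xi_1,\Lambda]+(\tfrac12-\nu)\,\varphi\,\lambda^{-\nu-1}\Lambda
\ \in\ \h .
\]
So $[\xi_1,\Lambda]$ is a multiple of $\Lambda$. Its product with $\Lambda$ has
trace zero, so it vanishes, and $\xi_1=f\Lambda$. What remains says that
$\varphi=O(\lambda)$, that is, $\varphi=\alpha+\beta\lambda$. \done

\subsection{Classical Symmetries and B\"acklund Correspondences}

Let $f\in\K$ and $\phi(\lambda)=\alpha^2\lambda+\beta$ with $\alpha\ne0$. Let
$\rho=\sqrt{\phi/\lambda}$, with $\rho(\infty)=\alpha$. The classical
symmetries are the maps
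\begin{equation}\label{classical}
\sigma[g]=[\,\exp(f\Lambda)\,\diag(\rho,1)\,g(\phi(\lambda))\,]
\end{equation}
(compare \cite{Schiff}, Sec.~5.2). They are well defined and form a group,
because
$\diag(\rho,1)\Lambda(\phi(\lambda))\diag(\rho,1)^{-1}=\rho\Lambda$. They take
classes to classes and Hecke curves to Hecke curves, and
\begin{equation}\label{rel}
\sigma\B_\theta=\B_{\phi^{-1}(\theta)}\sigma,\qquad \B_P\B_Q=\B_{PQ}.
\end{equation}

The next definition says, in terms of families, that $p$ and $q$ are proper
holomorphic submersions with connected fibres.

\head{Definition} A {\em B\"acklund correspondence} is a set $Z$ with two maps
$p,q:Z\to X$ and the following structure. For each holomorphic family
$x:S\to X$ with $S$ connected, the set $Z_x=\{(s,z):p(z)=x(s)\}$ is a complex
manifold, $Z_x\to S$ is a compact fibration, and $q:Z_x\to X$ is a holomorphic
family. For a holomorphic map $S'\to S$, the manifold attached to $S'$ is
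$S'\times_SZ_x$. The same is required with $p$ and $q$ exchanged. The
associated {\em transformation} is the multivalued map $F(x)=q(p^{-1}(x))$.

\smallskip
Inverses and composites of B\"acklund correspondences are again such. Every
holomorphic automorphism of $X$ is an example. So is $\B_\theta$: take for $Z$
the pairs of modules $g'\E^2\subset g\E^2$ with quotient $\E/\epsilon\E$,
modulo $H$, $\Lambda$ and scalars. By Lemma 1, both projections give
$\PP^1$-bundles over any family.

\head{Theorem 3} {\em The transformation of any B\"acklund correspondence is
\[
F=\B_P\,\sigma
\]
for a unique monic polynomial $P$ and a unique classical symmetry $\sigma$.
These transformations therefore form the semidirect product, with relations
{\rm(\ref{rel})}, of the classical group and the free commutative monoid on the
$\B_\theta$. The holomorphic automorphisms of $X$ are the classical
symmetries.}

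\smallskip
The Galas BT with parameter $\theta$ is the part of $\B_\theta^2$ that comes
from the open orbit in $V_{\epsilon^2}$, and the remaining point gives the
identity. By (F3), the BT of any rational dressing is in the same way the open
part of some $\B_{Q^2}$. The proof of the theorem occupies the next four
subsections.

\subsection{A Bound on the Size of $F(x)$}

Fix a B\"acklund correspondence. For a family $W$ in $\Gr$, write $Z_W$ for
$Z_{[W]}$. The following lifting property holds.
\begin{itemize}
\item[(L)] If $Y\to S$ is a compact fibration and $W:Y\to\Gr$ is holomorphic,
then $q:Z_W\to X$ lifts to $\Gr$ locally over $S$.
\end{itemize}
To see this, note that $q$ is onto, so some $F[W_1]$ contains an infinite-gap
point. By Lemma 2(a) there is a family $a(t)$ in $G$, $t\in\C$, with $a(0)=I$
and $W_1\in a(1)W(Y)$. Apply Lemma 5(b) to the manifold attached to the family
$a(t)W(y)$, viewed as a compact fibration over $S\times\C$, and put $t=0$.

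In particular each fibre $p^{-1}[W]$ has a lift. Let $\delta_F(W)$ be its
diameter. Since diameters do not depend on the lift, the conclusion of Lemma 4
applies to $Z_W\to S$ in (L) over the whole of $S$.

\head{Lemma 6} {\em There is a monic polynomial $P_F$ such that $\delta_F(W)$
divides $P_F$ for all $W$, with equality at some point of every class.}

\head{Proof} By Lemma 4 the degree of $\delta_F$ is bounded along every
connected family. By Lemma 2(a) it is therefore bounded on $\Gr$. Fix a class
$\CC$, choose $W_0\in\CC$ where this degree is largest, and put
$P=\delta_F(W_0)$.

Apply Lemma 4 with $S$ the compact manifold $\tilde V$ over a box centred at
$W_0$. The resulting polynomial has constant coefficients, is a multiple of
$P$, and is a value of $\delta_F$ on $\CC$. So it equals $P$, and $\delta_F$
divides $P$ throughout $\CC$.

For arbitrary $W$, take the family of Lemma 2(b). Two points of the fibre over
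$s=0$ extend to local sections, whose lifts have representatives
$g_1(s),g_2(s)$. The matrix $Pg_1^{-1}g_2$ is entire for $s=1/i$, and hence for
$s=0$. Thus $\delta_F(W)$ divides $P$. The polynomials obtained from two
classes divide each other, so they agree. \done

\subsection{The Action on the Spectral Parameter}

Choose a connected family $x$ that contains an infinite-gap point, and also a
point whose image under $F$ contains one. By Lemma 3(b), applied to $p$ and $q$
on $Z_x$, there is a $z_0$ with both $p(z_0)$ and $q(z_0)$ infinite-gap. Let
$\CC,\CC'$ be the classes of representatives of these two points. By Lemma 3(a)
they may be regarded as subsets of $X$. By (L) and Lemma 4, $F$ maps each box
of $\CC$ into a box of $\CC'$, and $F^{-1}$ does the reverse.

Let $\Sigma'_0$ be the set of roots of $P_F$. For $\mu\notin\Sigma'_0$ and
$W\in\CC$, all points of $F(W)$ have the same $\mu$-component, which I call
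$F_\mu(W)$. The map $F_\mu$ is holomorphic on the manifolds $\tilde V$, and so
is continuous on boxes. Let $m(\theta,\mu)$ be its degree on a Hecke curve at
$\theta$. By Sec.~\ref{hecke} this is a nonnegative integer independent of the
curve, and it vanishes exactly when $F_\mu$ does not depend on the
$\theta$-component. For fixed $\theta$ it vanishes for all but finitely many
$\mu$. Define $\Sigma_0$, the maps $F'_\theta$ for $\theta\notin\Sigma_0$, and
the degrees $m'(\mu,\theta)$ in the same way from $F^{-1}$.

Enlarge $\Sigma_0$ to a finite set $\Sigma_1$ by adding all $\theta$ such that
$m'(\mu,\theta)>0$ for some $\mu\in\Sigma'_0$. For $\theta\notin\Sigma_1$ the
map $F'_\theta$ ignores the components in $\Sigma'_0$. It therefore recovers
the $\theta$-component of $W$ from the $F_\mu(W)$. On second homology this
reads
\begin{equation}\label{matrix}
\sum_{\mu\notin\Sigma'_0}m(\tau,\mu)\,m'(\mu,\theta)=
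\begin{cases}1&\tau=\theta\\0&\tau\ne\theta\end{cases}
\qquad(\tau\in\C,\ \theta\notin\Sigma_1).
\end{equation}
All terms are nonnegative integers. So there is exactly one $\mu=\phi(\theta)$
with $m(\theta,\mu)m'(\mu,\theta)\ne0$, and both factors equal $1$. Also
$m(\tau,\phi(\theta))=0$ for $\tau\ne\theta$, which shows that $\phi$ is
injective.

Exchanging $F$ and $F^{-1}$ gives a finite set $\Sigma'_1$ and an injective map
$\phi'$ on its complement. By the uniqueness just noted,
$\phi'(\phi(\theta))=\theta$ whenever the left side is defined, and likewise in
the other order. Hence $\phi$ restricts to a bijection $U\to U'$ between the
complements of two finite sets. For $\theta\in U$, the map $F_{\phi(\theta)}$
depends only on the $\theta$-component. It is a bijection
$L_\theta\to L_{\phi(\theta)}$ with inverse $F'_\theta$. Having degree one, it
maps Hecke curves onto Hecke curves.

It follows that, for a Hecke curve $C\subset\CC$ at $\theta\in U$, the diameter
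of $F(C)$ is $\lambda-\phi(\theta)$ times a polynomial with no roots in $U'$.
These curves are the sets $\B_\theta[b]$ with $[b]$ running over one class. So
Lemma 6, applied to $F\B_\theta$, gives
\begin{equation}\label{size}
P_{F\B_\theta}=(\lambda-\phi(\theta))\,Q_\theta(\lambda),\qquad
\mbox{$Q_\theta$ without roots in $U'$}\qquad(\theta\in U).
\end{equation}

Now fix $gG^+\in\CC$ and $\ell$, and apply Lemma 4 to the images of the curves
$C(g,\theta,\ell)$, with $\theta\in\C$ as parameter. This gives a polynomial
$P(\theta,\lambda)$ with entire coefficients. There are only countably many
monic polynomials without roots in $U'$. So for one of them, $Q$, we have
$P=(\lambda-\phi(\theta))Q$ for uncountably many $\theta$. Consequently
$P=(\lambda-\tilde\phi(\theta))Q$ identically, with $\tilde\phi$ entire. For
every $\theta\in U$ the number $\phi(\theta)$ is a root of $P(\theta,\cdot)$
and not of $Q$, so $\phi=\tilde\phi$ on $U$. An entire function that is
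injective off a finite set is affine.

After composing $F$ with a classical symmetry, we may therefore assume that
$\phi(\theta)=\theta$. Then $U=U'$. Write $\Sigma=\C\setminus U$.

\subsection{Field Independence}

A {\em triple} $(g,z,g')$ consists of $z\in Z$ and $g,g'\in G$ with $p(z)=[g]$
and $q(z)=[g']$. A family of triples is holomorphic if $g$ and $g'$ are, and
$z$ is a holomorphic section of $Z_{[g]}$. Call a triple {\em special} if
$gG^+\in\CC$; then $g'G^+\in H\CC'$. By Lemma 2(b) and the existence of local
sections, every triple is the member at $s=0$ of a holomorphic family whose
members at $s=1/i$ are special for large $i$.

Take a triple, $\theta\in\C$ and $\ell\in\PP^1$, and put $C=C(g,\theta,\ell)$.
By (L), lift $q:Z_C\to X$ so that the point $z$ over $gG^+$ goes to $g'G^+$.
Let $g'_1$ denote a local representative of this lift. By (L) and Lemma 1, the
lift depends holomorphically on the triple, on $\theta$ and on $\ell$. In a
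connected family of such data, Lemma 4 and (\ref{size}) show that the diameter
always divides $(\lambda-\theta)Q$, for one polynomial $Q$ with roots in
$\Sigma$. Hence
\begin{equation}\label{R}
R=(\lambda-\theta)\,Q(\lambda)\,g'^{-1}g'_1
\end{equation}
is entire in $\lambda$ and holomorphic in all the other variables.

Let $\theta\in U$. The $\theta$-component of the lift is constant on the fibres
of $Z_C\to C$, so it defines a map $C\to L_\theta$. By (\ref{R}) this map
varies holomorphically with the triple. It has degree one for special triples,
and hence for all. Its image is therefore that of a Hecke curve
$C(g',\theta,\ell')$.

By (\ref{residue}), $\ell'$ is the column space of $R|_{\lambda=\theta}$, taken
over any point of $C$ other than $gG^+$. So $\ell'$ is holomorphic in all
variables for $\theta\in U$, and meromorphic across $\theta\in\Sigma$. The map
$\ell\mapsto\ell'$ is injective for special triples, so it has degree one for
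all triples. Thus
\[
\ell'=M(\theta)\,\ell,\qquad M:U\to PGL(2,\C).
\]
A M\"obius transformation is a rational function of the images of three points.
So $M$ is holomorphic on $U$ and ${\rm Ad}\,M$ is meromorphic on $\C$, jointly
with the parameters of any family of triples.

Now consider the $PGL(2,\C)$-valued loop
\begin{equation}
\gamma(\lambda)=g'(\lambda)\,M(\lambda)\,g(\lambda)^{-1}.
\end{equation}
It has the same value $\gamma_0$ for all triples with $gG^+\in\CC$ and
$g'G^+\in\CC'$. Indeed, two such triples have the same $\theta$-components for
large $\theta$. For both of them, $\gamma(\theta)$ describes the action of the
one map $F_\theta$ on the Hecke curves through that component.

Left multiplication of $g$ or $g'$ by $H$ does not change $M$. So
$\gamma\in H\gamma_0$ for special triples. The same then holds for all triples.
Indeed, in a family as above, $\gamma(s)\gamma_0^{-1}$ lifts to $G$ at $s=1/i$,
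so it lifts to a family in $G$. This family lies in $\pm H$ at $s=1/i$, and
hence at $s=0$.

Replacing $g$ by $h^{-1}g$ replaces $\gamma$ by $\gamma h$. Therefore
$\gamma_0H\gamma_0^{-1}\subset H$, modulo scalars. Lift $\gamma_0$ to
$GL(2,\K)$, which is possible since $\gamma_0$ or $\Lambda\gamma_0$ lifts to
$G$. Taking traceless parts shows that $\gamma_0\Lambda\gamma_0^{-1}$ is a
multiple of $\Lambda$, and determinants show that it is $\pm\Lambda$. Hence
$\gamma_0=\sigma_3^e(a+b\Lambda)$ with $e\in\{0,1\}$.

The function $a(y^2)+yb(y^2)$ has no zeros for large $y$, so it can be written
as $y^n\exp(c(y^2)+yf(y^2))$ with $c,f\in\K$. This means that
\[
\gamma_0=e^{c}\,\sigma_3^e\,\Lambda^n\exp(f\Lambda).
\]
The factor $\sigma_3$ is the scaling with $\alpha=-1$. So
$[g]\mapsto[\gamma_0g]$ is a classical symmetry. After composing $F$ with its
inverse, we have, for every triple,
\begin{equation}\label{right}
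q(z)=[\,gM^{-1}].
\end{equation}

\subsection{Reduction to Wahlquist-Estabrook Transformations}

At $\theta\in\Sigma$, the matrix $M$ has elementary divisors $(1,\epsilon^n)$
up to a scalar, where $n$ is the order of the pole of ${\rm Ad}\,M$. The number
$n$ depends only on $z$. By joint meromorphy it is bounded on each connected
manifold $Z_x$, so by Lemma 2(a) it has a maximum $n_\theta$ on $Z$. Its parity
is the class in $\pi_1(PGL(2,\C))$ of $M$ on a small circle about $\theta$, and
is therefore constant.

Put $P=\prod_{\theta\in\Sigma}(\lambda-\theta)^{n_\theta}$. Then $M^{-1}$ has a
lift $d$, unique up to sign, that is entire with $\det d=P$. The module
$d\E^2\in V_P$ depends only on $(g,z)$, and does so holomorphically. Let
$A(g)\subset V_P$ be the set of these modules as $z$ runs over $p^{-1}[g]$. It
is the image of a compact connected manifold, hence an irreducible subvariety.
By (\ref{right}),
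\[
F[g]=\{[gd]:\ d\E^2\in A(g)\},\qquad A(gk)=k^{-1}A(g)\quad(k\in G^+).
\]
If $P=1$ then $F$ is the identity, so assume $\deg P\ge1$. It remains to show
that $A(g)$ is an orbit closure independent of $g$.

Along a connected family $g(s)$, the $A(g(s))$ are the fibres of an irreducible
analytic subset of $S\times V_P$. Their dimension is upper semicontinuous. It
is also lower semicontinuous, being the largest rank of a holomorphic map on
the fibres of a submersion. So it is constant.

The fibres of such an equidimensional family over a manifold, taken with
suitable multiplicities that are generically one, define a holomorphic map to a
Chow variety of cycles of fixed degree \cite{Barlet}. In particular $\deg A(g)$
is bounded along the family. By Lemma 2(a) it is bounded on all of $G$, by $n$
say. Let $\chi(g)$ be the Chow form of the cycle $(n!/\deg A(g))\,A(g)$. Then
$\chi$ is a holomorphic map from $G$ to one projective space $\PP^N$. The group
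$SL(2,\C[\lambda]/P)$ acts on this space, and $\chi(gk)=k^{-1}\chi(g)$ for
$k\in G^+$.

Fix $g$, and fix $\theta$ with $P(\theta)\ne0$. Let $r\in G$ be meromorphic on
$\C$ with its only pole at $\theta$. It acts on $\PP^N$ through its reduction
modulo $P$, and $r\chi(gr)$ depends only on $rG^+\in L_\theta$. This gives maps
$V_{\epsilon^{2m}}\to\PP^N$ that are continuous, and holomorphic on
$\tilde V_{\epsilon^{2m}}$ and on Hecke curves.

By (F3), the hyperplane class pulls back to a multiple of the Pl\"ucker class.
Its $(N+1)$-th power vanishes, whereas that of the Pl\"ucker class does not
once $2m>N$. So the multiple is zero. The map is thus constant on Hecke curves,
and hence constant. This proves
\begin{equation}\label{equiv}
\chi(gr)=r^{-1}\chi(g)
\end{equation}
for all such $r$, and so also for products of them with different poles.

Let $c$ be a polynomial, let $e$ be one of the matrix units $e_{12},e_{21}$,
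and put
\[
r_s=I+\frac{s\,c(\lambda)}{s-P(\lambda)}\,e .
\]
This is a holomorphic family in $G$ with $r_0=I$. For $s\ne0$ its poles avoid
the roots of $P$, so (\ref{equiv}) applies to it by partial fractions. Also
$r_s\equiv I+ce$ modulo $P$. Letting $s\to0$ in (\ref{equiv}) gives
$\chi(g)=(I+ce)^{-1}\chi(g)$.

The matrices $I+ce$ generate $SL(2,\C[\lambda])$, so $A(g)$ is invariant under
this group. Being closed and irreducible, it is one of the finitely many
varieties $Q\cdot V_{P/Q^2}$. Since $\chi$ is continuous along families,
Lemma 2(a) shows that $Q$ is independent of $g$. By (\ref{OP}),
$F=\B_{P/Q^2}$. Undoing the two classical symmetries and using (\ref{rel})
gives the existence statement of Theorem 3.

For uniqueness, suppose $\B_Px=\B_{P'}x'$ with $x$ infinite-gap. Write $x=[b]$
and $x'=[b']$, with $\det b=1/P$ and $\det b'=1/P'$. After multiplying $b'$ by
an element of $H$, the sets $\{bdG^+:d\E^2\in V_P\}$ and
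$\{b'dG^+:d\E^2\in V_{P'}\}$ lie in one class. They then coincide, by
Lemma 3(a). Their diameters are $P$ and $P'$, and the sums of their modules are
$b\E^2$ and $b'\E^2$, as one sees from $d=\diag(1,P)$ and $d=\diag(P,1)$. So
$P=P'$ and $x=x'$.

Thus $F$ determines $P$, and determines $\sigma$ at infinite-gap points. By
Lemmas 2(b) and 1(a) it determines $\sigma$ everywhere. The same diameter
computation shows that $F$ is single valued only if $P=1$. This completes the
proof of Theorem 3. \done

\section{Open Problems}\label{open}

The results concern the Segal-Wilson class, which contains all solitons and all
finite-gap solutions, but not all smooth or all formal solutions. The proofs
use the analyticity of loops near infinity, and I do not know whether the
theorems hold for larger classes.

The submersion hypothesis in Theorem 3 is used to produce local sections and to
keep the dimension of $A(g)$ constant. It would be interesting to know whether
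every irreducible correspondence that is merely proper and surjective on both
sides is contained in some $\B_P\sigma$. Properness itself is needed, as is
shown by the relation that sends a solution to its orbit under one flow.

Finally, the same questions can be put for the Gelfand-Dickey and
Drinfeld-Sokolov hierarchies. In the analogue of Lemma 5 the endomorphism
bundle splits into more than three line bundles, only some of which need be
trivial, so further kinds of compact family may occur.

\section*{Appendix}

Here are the proofs of parts (a) and (b) of Lemma 2. By (F1), each point of
$\Gr$ has a representative that is meromorphic at infinity. After right
multiplication by a constant matrix its $2,1$ entry is nonzero, and so is
invertible in $\K$. The representative then has the form
\begin{equation}\label{three}
\begin{pmatrix}1&f_1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\f_2&1\end{pmatrix}
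\begin{pmatrix}1&f_3\\0&1\end{pmatrix},\qquad f_1,f_2,f_3\in\K .
\end{equation}
It is therefore enough to construct suitable families of scalar functions.

For (a), let $f^{(1)},f^{(2)},\ldots\in\K$. Choose $R_i>0$ such that
$f^{(i)}(R_i\lambda)$ is holomorphic for $1<|\lambda|<\infty$. Choose an entire
function $R(s)$ without zeros such that $R(i)=R_i$. Put
\[
\tilde f(s,\lambda)=\sum_{i\ge1}\frac{\sin\pi(s-i)}{\pi(s-i)}
\Bigl(\frac si\Bigr)^{N_i}f^{(i)}(R_i\lambda),
\]
with $N_i$ so large that the $i$-th term is at most $2^{-i}$ in modulus for
$|s|\le i/2$ and $1+1/i\le|\lambda|\le i+1$. Then $\tilde f(s,\lambda/R(s))$ is
a holomorphic family that equals $f^{(i)}$ at $s=i$.

For (b), multiplying by a fixed element of $G$ on the left and of $G^+$ on the
right, we may assume that $\CC$ is the class of $G^+$ and that $g$ has the form
(\ref{three}). Let $f$ be holomorphic for $R<|\lambda|<\infty$. By grouping the
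terms of its Laurent series, write $f=\sum_{m\ge0}f^{(m)}$, where the $f^{(m)}$
are Laurent polynomials and $|f^{(m)}|\le e^{-m^2}$ on
$R+1\le|\lambda|\le R+m$ for $m\ge1$. The series
\[
f(s)=\sum_{m\ge0}f^{(m)}\prod_{i=1}^m(1-is)
\]
converges locally uniformly for $s\in\C$ and $|\lambda|>R+1$. It equals $f$ at
$s=0$, and is a Laurent polynomial at $s=1/i$. A matrix (\ref{three}) with
Laurent polynomial entries lies in the class of $G^+$, which proves (b).

\end{document}
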